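\documentclass{amsart}
\usepackage{amssymb}

\title{Weyl group invariants and the mod $3$ cohomology of $BE_8$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{55R40}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\gr}{\mathrm{gr}}

\begin{document}

\begin{abstract}
We show that the mod $3$ cohomology of the classifying space of $E_8$ maps onto the Weyl group invariants of the mod $3$ cohomology of the classifying space of a maximal torus. This completes the proof of a conjecture of Kameko and Mimura: the corresponding map is onto for every simply-connected compact Lie group and every odd prime. We also show that, for every odd prime $p$, it is not onto for a certain central quotient of $SU(p)^5$.
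\end{abstract}

\maketitle

\section{Introduction}

Throughout, $p$ is an odd prime and $H^*(X)$ stands for the cohomology of a space $X$ with coefficients in $\F_p$. For a compact connected Lie group $G$ with maximal torus $T$ and Weyl group $W$, restriction along $\eta:BT\to BG$ gives a homomorphism
\[
\eta^*:H^*(BG)\to H^*(BT)^W.
\]
It is bijective when the integral homology of $G$ is free of $p$-torsion; see \cite[\S2]{KM}. Among simply-connected simple groups, this leaves the five pairs
\[
(G,p)=(F_4,3),\ (E_6,3),\ (E_7,3),\ (E_8,5),\ (E_8,3).
\]
Toda \cite{Toda} showed that $\eta^*$ is onto for the first pair. Kameko and Mimura \cite[Theorem~1.1]{KM} showed that it is onto for the first four pairs and for $(PU(p),p)$, and they conjectured that it is onto for all five. Their argument takes $H^*(BG)$ as input. It does not reach $(E_8,3)$, where the Rothenberg-Steenrod spectral sequence fails to collapse \cite{KM07} and the cohomology has not been computed. We prove the conjecture.

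\begin{theorem}\label{main}
For every simply-connected compact Lie group $G$ and every odd prime $p$, the homomorphism $\eta^*$ is an epimorphism.
\end{theorem}

In the new case we obtain a description of both sides of $\eta^*$. Let $A$ be the polynomial algebra over $\F_3$ on the ten coefficients of
\[
F(x,t)=x^3+(a_1t+a_0)x^2+(qt^3+b_2t^2+b_1t+b_0)x+t^5+c_3t^3+c_2t^2+c_1t+c_0.
\]
The additive group $U=\Ga^2$, with coordinates $r=(r_1,r_0)$, acts on such polynomials by
\begin{equation}\label{action}
(F\cdot r)(x,t)=F(x+r_1t+r_0-qr_1^2,\ t+qr_1).
\end{equation}
We assign weights to $A$ and to $r_1,r_0$ by letting $x$, $t$, $F$ have weights $10$, $6$, $30$. Let $\cH^{s,w}$ be the part of weight $w$ of the rational cohomology group $H^s(U,A)$.

\begin{theorem}\label{e8}
For $(G,p)=(E_8,3)$, the following hold.
\begin{itemize}
\item[(1)] $H^*(BT)^W$ is isomorphic to $A^U=\cH^{0,*}$.
\item[(2)] $H^*(BG)$ has a multiplicative filtration whose associated graded algebra is $\cH^{*,*}$, with $\cH^{s,w}$ in degree $s+2w$. The homomorphism $\eta^*$ is the projection onto $\cH^{0,*}$, and so it is an epimorphism.
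\end{itemize}
\end{theorem}

Theorem~\ref{main} follows from Theorem~\ref{e8}, the results quoted above and the K\"unneth formula.

Since $\eta^*$ is also onto for $PU(p)$, it is natural to ask whether Theorem~\ref{main} holds for all compact connected Lie groups. It does not, at any odd prime. We write $\mu_p$ for the center of $SU(p)$.

\begin{theorem}\label{counter}
Let $p$ be an odd prime and let $G=SU(p)^5/C$, where
\[
C=\{(\omega_1,\omega_2,\omega_2,\omega_3,\omega_4)\in\mu_p^5\mid \omega_1\omega_2\omega_3\omega_4=1\}.
\]
Then $\eta^*$ is not an epimorphism.
\end{theorem}

With integral coefficients, failures of surjectivity at the prime $2$ were found for spinor groups by Feshbach \cite{Fe} and by Benson and Wood \cite{BW}; for $PU(n)$, see Crowley and Gu \cite{CG}. We do not decide the mod $p$ question for the remaining simple groups which are not simply connected, and we do not give generators and relations for $H^*(BE_8)$.

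The polynomial $F$ is the Weierstrass form of a del Pezzo surface of degree one. The relation between $E_8$ and such surfaces with a fixed anticanonical curve is classical; see \cite{De}, \cite{FM}, \cite[\S5.2]{Ra}. We apply it to a cuspidal curve in characteristic $3$. The resulting Hopf algebroid resembles the one used for topological modular forms at the prime $3$ \cite{Ba}.

In \S2, we set up a spectral sequence whose edge homomorphism is $\eta^*$. In \S3, we identify its $E_2$-term with $\cH^{*,*}$. In \S4, we study the cohomology of the Frobenius kernel of $U$, which approximates $\cH^{*,*}$. In \S5, we prove that the spectral sequence collapses, and obtain Theorem~\ref{e8}. In \S6, which is independent of \S\S2--5, we prove Theorem~\ref{counter}.

\section{The Weyl group and the spectral sequence}

In \S\S2--5, we put $(G,p)=(E_8,3)$ and $k=\F_3$. Let $L$ be the root lattice, $S=H^*(BT)=\mathrm{Sym}(L/3L)$ and $\ft=\mathrm{Spec}\,S$. Elements of degree $2w$ are said to have weight $w$.

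The Borel constructions $X_s=EG\times_G(G/T)^{s+1}$ form a simplicial space with realization $BG$ and with $X_0=BT$. Since $H^*(G/T)$ lies in even degrees, $\Gamma=H^*(X_1)$ is a free $S$-module and $H^*(X_s)=\Gamma\otimes_S\cdots\otimes_S\Gamma$. Thus $(S,\Gamma)$ is a Hopf algebroid. The skeletal filtration \cite{Se} gives a first quadrant spectral sequence of algebras
\begin{equation}\label{ss}
E_2^{s,*}=H^s(\Gamma)\Longrightarrow H^*(BG),
\end{equation}
where $H^*(\Gamma)$ is the cohomology of the cobar complex. Its edge homomorphism is $\eta^*$. The reduced powers $\wp^i$ act on each $H^*(X_s)$, hence on the $E_2$-term, and they carry permanent cycles to permanent cycles.

The positive roots are pairwise linearly independent in $L/3L$. Therefore the fixed point description of equivariant cohomology \cite{HHH} takes the following form.

\begin{theorem}\label{gkm}
Restriction to the $T$-fixed points of $G/T$ identifies $\Gamma$ with
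\[
\Bigl\{(f_w)\in\prod_{w\in W}S\ \Big|\ f_{s_\alpha w}\equiv f_w \bmod \alpha\ \text{ for all $w$ and all roots $\alpha$}\Bigr\}.
\]
The two unit maps send $f\in S$ to $(f)_w$ and $(wf)_w$.
\end{theorem}

In particular $E_2^{0,*}=S^W$, and we have a ring homomorphism $H^*(\Gamma)\to H^*(W,S)$ commuting with the $\wp^i$.

For a $1$-cocycle $y$ in a cosimplicial commutative $k$-algebra, put
\[
\langle y\rangle=(d^2y)^2\,d^0y+d^2y\,(d^0y)^2 .
\]
Up to sign, this is the connecting homomorphism for Witt vectors of length two. So it defines a natural additive map $H^1\to H^2$, which triples all internal gradings. If $\lambda$ is the standard generator of $H^1$ of $\Z/3$ or of the group scheme $\alpha_3$, then $\langle\lambda\rangle$ generates $H^2$, and $\langle g\lambda\rangle=g^3\langle\lambda\rangle$ for scalars $g$. Part (2) of the next lemma is a form of the Kudo transgression theorem; compare \cite{May}.

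\begin{lemma}\label{bracket}
\begin{itemize}
\item[(1)] For $y\in H^1(\Gamma)$, we have $\wp^{3i}\langle y\rangle=\langle\wp^iy\rangle$.
\item[(2)] If $x$ is a $0$-cochain and $y=d^0x-d^1x$, then $\langle y\rangle$ is the coboundary of $(d^1x)^2y+(d^1x)y^2$.
\end{itemize}
\end{lemma}

\begin{proof}
The total reduced power is an endomorphism of the cosimplicial algebra $H^*(X_\bullet)$, so it commutes with $\langle\ \rangle$. Comparing weights gives (1). Part (2) can be checked over $\Z$, where the given cochain is $((d^0x)^3-(d^1x)^3-y^3)/3$.
\end{proof}

\section{Invariant theory}

A direct substitution shows that \eqref{action} preserves the shape of $F$ and is an action of $U$. The weights are as follows.
\[
\begin{array}{cccccccccc|cc}
q&a_1&a_0&b_2&b_1&b_0&c_3&c_2&c_1&c_0&r_1&r_0\\ \hline
2&4&10&8&14&20&12&18&24&30&4&10
\end{array}
\]
Put $a_0'=a_0+qb_2$ and $b_0'=b_0-qc_2$. The elements $q,a_1,a_0'$ are invariant, and the coaction sends
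\begin{equation}\label{coaction}
\begin{split}
b_2&\mapsto b_2-a_1r_1,\qquad b_1\mapsto b_1-a_1r_0-a_0'r_1,\\
c_3&\mapsto c_3+r_1^3+a_1r_1^2+b_2r_1+qr_0 .
\end{split}
\end{equation}
It follows that
\begin{equation}\label{Delta}
\Delta=b_2^3+a_1^3c_3-a_1^2b_2^2+qa_1^2b_1-qa_1a_0'b_2
\end{equation}
is invariant. Note also that $(x^3+t^5)\cdot r=x^3+t^5+r_1^3t^3+r_0^3$.

\begin{proposition}\label{family}
There is a weight-preserving homomorphism $A\to S$, that is, a morphism $\phi\mapsto F_\phi$ from $\ft$ to $\mathrm{Spec}\,A$, with the following properties.
\begin{itemize}
\item[(1)] The homomorphism $A\to S[r_1,r_0]$ given by $(\phi,r)\mapsto F_\phi\cdot r$ makes $S[r_1,r_0]$ a finitely generated free $A$-module.
\item[(2)] Regard $F$ as a polynomial over $S$. For each $w\in W$ there is a unique $r^w\in U(S)$ with $wF=F\cdot r^w$. Its coordinates have weights $4$ and $10$.
\end{itemize}
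\end{proposition}

\begin{proof}
Let $\Z\{h,e_1,\dots,e_8\}$ be the Picard lattice of the plane blown up in eight points, let $\kappa=3h-\sum e_i$, and identify $L$ with $\kappa^\perp$. The lattice is $\Z\kappa\oplus L$. A point $\phi$ of $\ft$ is a homomorphism from $L$ to the additive group, and we extend it by $\phi(\kappa)=0$.

Let $D$ be the cuspidal cubic $y^2=x^3$ and $O$ its point at infinity. The function $x/y$ identifies the smooth locus of $D$ with $\Ga$, and so $\Pic(D)=\Z\times\Ga$. Embed $D$ in a plane by the line bundle $(3,\phi(h))$. Then blow up the points $\phi(e_1),\dots,\phi(e_8)$ in turn, each on the strict transform of $D$. This gives a smooth projective family of surfaces $Z_\phi$ over $\ft$ containing $D$ as an anticanonical divisor. The restriction $\Pic(Z_\phi)\to\Pic(D)$ is
\begin{equation}\label{period}
u\mapsto(u\cdot\kappa,\phi(u)).
\end{equation}
In particular $\cO(D)|_D\cong\cO(O)$. The construction is equivariant for the scaling of $\ft$ and of $x/y$. Since $D$ is irreducible and $D^2=1$, each $Z_\phi$ is a weak del Pezzo surface. So it is the minimal resolution of its anticanonical model, and the contracted curves do not meet $D$ \cite{De}.

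We have $H^1(Z_\phi,\cO)=0$ and $H^1(D,\cO(nO))=0$ for $n\geq1$. By induction, $H^1(Z_\phi,\cO(nD))=0$ for $n\geq0$. Hence the section ring $R$ of $\cO(D)$ on the whole family commutes with base change. If $v\in R$ is the section defining $D$, then
\[
R/vR=\bigoplus_{n\geq0}S\otimes H^0(D,\cO(nO))=S[t,x,y]/(y^2-x^3),
\]
with $t,x,y$ in degrees $1,2,3$. Lift $t,x,y$ to elements of $R$ of pure weight and complete the square. Then $R$ is generated by $v,t,x,y$ with one relation
\[
y^2=x^3+vl_1(v,t)x^2+vl_3(v,t)x+vl_5(v,t),
\]
where $l_i$ is a form of degree $i$.

For every $\phi$, the anticanonical model is smooth at the cusp $v=x=y=0$ of $D$. So the coefficient of $vt^5$ is a unit of $S$. Let $v$ have weight $0$ and $t$ weight $n$. As $xt/y$ has weight $1$, the weights of $x,y$ are $2n-2$, $3n-3$, and this coefficient has weight $n-6$. Therefore $n=6$. Rescale $v$ so that the coefficient is $1$, translate $t$ to remove the term $v^2t^4$, and put $v=1$. We obtain an equation $y^2=F_\phi(x,t)$ with coefficients of the required weights.

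Over a field, the normalization of $t^5$ fixes the relative scale of $v$ and $t$. The only other choices are the lifts of $t$ and $x$, subject to the vanishing of the coefficient of $t^4$. Hence the pair $(Z_\phi,D)$, up to isomorphisms which are the identity on $D$, determines the $U$-orbit of $F_\phi$. Conversely, the orbit determines the anticanonical model, and so the pair.

Suppose that $F_\phi\cdot r=x^3+t^5$ for a geometric point $(\phi,r)$. As $F_0=x^3+t^5$, we have $(Z_\phi,D)\cong(Z_0,D)$. Comparing the images of \eqref{period} gives $\phi=0$, and then $r=0$. Thus $A\to S[r_1,r_0]$ is a finite map of graded polynomial algebras in ten variables, which proves (1).

Next let $\phi$ be the generic point, and let $K$ be the fraction field of $S$. The group $W$ is generated by the permutations of the $e_i$ and the reflection in $h-e_1-e_2-e_3$. These correspond to reordering the eight points and to the quadratic transformation centered at the first three, and they do not change $(Z_\phi,D)$. So $wF=F\cdot r^w$ for some $r^w\in U(K)$. By (1), $a_1\neq0$ in $S$, so \eqref{coaction} shows that $r^w$ is unique. Hence it is homogeneous. Finally, $A[r_1,r_0]$ is finite over the subalgebra generated by the coefficients of $F$ and $F\cdot r$, because the quotient by these coefficients is $k[r_1,r_0]/(r_1^3,r_0^3)$. So the coordinates of $r^w$ are integral over $S$, and they lie in $S$.
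\end{proof}

\begin{proposition}\label{E2}
The $E_2$-term of \eqref{ss} is isomorphic to $\cH=H^*(U,A)$ as a bigraded algebra, compatibly with $\langle\ \rangle$.
\end{proposition}

\begin{proof}
Let $\Gamma'=S\otimes_AA[r_1,r_0]\otimes_AS$ be the Hopf algebroid over $S$ induced by the action of $U$. By Proposition~\ref{family}~(1) and faithfully flat descent \cite[Theorem~3.3]{HS}, the natural map $H^*(U,A)\to H^*(\Gamma')$ is an isomorphism. We show that $\Gamma'=\Gamma$.

By Proposition~\ref{family}~(1), $\Gamma'$ is a free $S$-module on a basis with Poincar\'e series
\[
(1-u)^{-8}\prod_d(1-u^d),\qquad d=2,8,12,14,18,20,24,30.
\]
These $d$ are the degrees of $W$. So $\Gamma'$ has rank $|W|$ and the same Poincar\'e series as $\Gamma$.

By uniqueness, $r^{ww'}=r^w+wr^{w'}$. Hence the $r^w$ define a map of Hopf algebroids $\Gamma'\to\prod_WS$. After tensoring with $K$ it is onto, since distinct automorphisms of $K$ are linearly independent. Comparing ranks, we see that it is injective.

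For a root $\alpha$ we have $r^{s_\alpha}+s_\alpha r^{s_\alpha}=0$, and $s_\alpha$ acts trivially on $S/(\alpha)$. As $2$ is invertible, $r^{s_\alpha}\equiv0$, and so $r^{s_\alpha w}\equiv r^w$, modulo $\alpha$. By Theorem~\ref{gkm}, $\Gamma'\subset\Gamma$. The Poincar\'e series agree, so $\Gamma'=\Gamma$.
\end{proof}

This proves Theorem~\ref{e8}~(1). Let $\lambda_i\in\cH^1$ be the class of $r_i$, and let $\xi_i=\langle\lambda_i\rangle$, for $i=1,0$.

To show that certain classes are indecomposable, we restrict to a cyclic subgroup of $W$. There is an element $\gamma\in W$ with $\gamma^2+\gamma+1=0$. The space $L/(1-\gamma)L\cong k^4$ carries a symplectic form, and the centralizer of $\gamma$ acts on it as the full group $Sp_4(3)$; see \cite{Re}, \cite[\S2]{RT}. Let $V\subset\ft$ be the fixed space of $\gamma$, and write $k[V]=k[x_1,y_1,x_2,y_2]$ in a symplectic basis. Put
\[
f_j=\sum_{i=1}^2\bigl(x_iy_i^{3^j}-x_i^{3^j}y_i\bigr).
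\]
Then $\wp^{3^j}f_j=f_{j+1}$ for $j\geq1$. The Jacobian of $f_1,\dots,f_4$ is a Moore determinant, so these four are algebraically independent. By a theorem of Carlisle and Kropholler \cite[\S8.3]{Be}, $k[V]^{Sp_4(3)}$ is generated by $f_1,f_2,f_3$, of weights $4,10,28$, and two Dickson invariants, of weights $54,72$.

Consider the ring homomorphism
\[
\rho:\cH\to H^*(W,S)\to k[V]\otimes H^*(\Z/3)\to k[V]\otimes\Lambda(\lambda),
\]
where $\Z/3$ is generated by $\gamma$ and the last map puts $\langle\lambda\rangle=1$. It commutes with the $\wp^i$, acting on $k[V]$, and its values are $Sp_4(3)$-invariant.

\begin{proposition}\label{rho}
We have $\rho(\lambda_1)=\pm f_1\lambda$. Every class of weight less than $28$ is mapped into $k[f_1,f_2]\otimes\Lambda(\lambda)$.
\end{proposition}

\begin{proof}
By the theorem of Carlisle and Kropholler, it suffices to show that the first coordinate $r_1^\gamma$ of $r^\gamma$ does not vanish on $V$. Nonzero vectors of $(1-\gamma)L$ have norm at least $6$, so no root vanishes at a general point $\phi$ of $V$. By Theorem~\ref{gkm}, the elements $1$ and $\gamma$ define distinct points of $\mathrm{Spec}\,\Gamma$ over $(\phi,\phi)$. Thus $r^\gamma(\phi)$ is a nonzero element of the stabilizer of $F_\phi$.

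If $r_1^\gamma$ vanished on $V$, then $F_\phi$ would be fixed by $x\mapsto x+r_0$ for some $r_0\neq0$. This forces $a_1=a_0=q=b_2=b_1=0$. The polynomials fixed by such a translation therefore form a $U$-stable set of dimension at most $5$. But the image of $V\times U$ has dimension $6$ by Proposition~\ref{family}~(1).
\end{proof}

Since $\rho(\xi_1)=\pm f_1^3$, the map $\rho$ extends to $\cH[\xi_1^{-1}]\to k(V)\otimes\Lambda(\lambda)$.

\section{Cohomology of the Frobenius kernel}

We give the cobar complex of $A$ a further grading, the \emph{level}:
\[
\begin{array}{c|ccccc}
&a_1,a_0&q,b_2,b_1,b_0&c_2,c_1&r_1,r_0&c_3,c_0\\ \hline
\text{level}&2&1&0&-1&-3
\end{array}
\]
Let $x$ and $t$ have levels $-1$ and $0$. Then the substitution \eqref{action} is homogeneous. The part $x^3+c_3t^3+c_0$ of $F$ has level $-3$ and stays in the span of $x^3,t^3,1$, while the rest of $F$ has level $0$. Hence
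\[
A'=k[q,a_1,a_0',b_2,b_1,b_0',c_2,c_1]
\]
is $U$-stable, and the coaction on it preserves the level. For $g_1=c_3$ and $g_0=c_0+q^3c_3^2$, of level $-3$, the coaction has the form
\begin{equation}\label{gi}
g_i\mapsto g_i+r_i^3+n_i+(\text{terms of level }3),
\end{equation}
where $n_i$ has level $0$.

So the cobar differential is a sum of terms raising the level by $0,3,6,\dots$. Filtering by level, we get a spectral sequence of algebras $(\cE_r,d_r)$ converging to $\cH$, in which $d_r$ raises $s$ by $1$ and the level by $3r$. Let $U_1=\alpha_3\times\alpha_3$ be the Frobenius kernel of $U$. By \eqref{gi}, $\gr\,A=A'\otimes k[U/U_1]$ as a $U$-algebra, and Shapiro's lemma gives
\[
\cE_1=H^*(U,\gr\,A)=H^*(U_1,A').
\]
On cochains, this isomorphism is reduction modulo $(g_1,g_0,r_1^3,r_0^3)$.

The action of $U_1$ is given by the commuting derivations $\partial_1,\partial_0$ dual to $r_1,r_0$. They kill $q,a_1,a_0'$, and \eqref{action} gives the following table.
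\begin{equation}\label{lie}
\begin{array}{c|ccccc|cc}
&b_2&b_1&b_0'&c_2&c_1&c_3&c_0\\ \hline
\partial_1&-a_1&-a_0'&0&b_1&b_0'&b_2&qc_1\\
\partial_0&0&-a_1&-a_0'&b_2&b_1&q&b_0'+qc_2
\end{array}
\end{equation}
On $A'$ this action does not involve $q$. It is symmetric under the exchange $\partial_1\leftrightarrow\partial_0$, $a_1\leftrightarrow a_0'$, $b_2\leftrightarrow b_0'$, $c_2\leftrightarrow c_1$.

The tensor product of two periodic resolutions shows that $\cE_1$ is the cohomology of a complex
\begin{equation}\label{small}
A'\otimes\Lambda(\lambda_1,\lambda_0)\otimes k[\xi_1,\xi_0]
\end{equation}
with $k[\xi_1,\xi_0]$-linear differential. A class of degree $1$ is represented by a pair $(m_1,m_0)$ with $\partial_1m_0=\partial_0m_1$ and $\partial_i^2m_i=0$, namely the coefficients of $r_1,r_0$ in a cocycle. Put
\[
\mu=(c_1,c_2),\qquad\sigma_1=(b_2,0),\qquad\sigma_0=(0,b_0'),\qquad z_1=c_1^3,\qquad z_2=c_2^3 .
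\]
By the last two columns of \eqref{lie}, the cochains $n_1,n_0$ of \eqref{gi} reduce to the classes
\[
\nu_1=\sigma_1+q\lambda_0,\qquad\nu_0=\sigma_0+q\mu .
\]

For an element of degree $s$, weight $w$ and level $l$, put $\bar w=w-6s$ and $N=2l+3s$. The algebra $\cE_1$ is also graded by the degree in $q$, and by the degree $n$ in the other seven variables of $A'$.
\[
\begin{array}{c|ccccccccccc}
&q&\lambda_1&\lambda_0&\xi_1&\xi_0&\mu&\sigma_1&\sigma_0&b_2^3&z_2&z_1\\ \hline
s&0&1&1&2&2&1&1&1&0&0&0\\
\bar w&2&-2&4&0&18&22&6&24&24&54&72\\
N&2&1&1&0&0&1&3&3&6&0&0\\
n&0&0&0&0&0&1&1&1&3&3&3
\end{array}
\]
The complex \eqref{small} vanishes for $\bar w<-2$, and therefore so does $\cH$. For each value of $\bar w$ it has only finitely many monomials prime to $\xi_1$, so $N$ takes finitely many values. Hence the filtration of $\cH[\xi_1^{-1}]$ is finite in each bidegree $(s,w)$.

\begin{proposition}\label{local}
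We have
\begin{align*}
\cE_1[\xi_1^{-1}]&=k[\xi_1^{\pm1},\xi_0,q,b_2^3,z_1,z_2]\otimes\Lambda(\lambda_1,\lambda_0,\mu,\sigma_1),\\
\cE_1[\xi_0^{-1}]&=k[\xi_1,\xi_0^{\pm1},q,b_0'^{\,3},z_1,z_2]\otimes\Lambda(\lambda_1,\lambda_0,\mu,\sigma_0).
\end{align*}
\end{proposition}

\begin{proof}
By symmetry, it suffices to prove the first formula. As a module over $k[\partial_1]/(\partial_1^3)$,
\[
A'=k[q]\otimes k[c_2,b_1,a_0']\otimes k[b_2,a_1]\otimes k[c_1,b_0'].
\]
The third factor is $k[b_2^3]\otimes k[a_1]\{1,b_2,b_2^2\}$, and $k[a_1]\{1,b_2,b_2^2\}$ is a free module in degrees $\geq2$. The fourth factor is similar. The second is $k[z_2]\otimes M$ with $M=k[b_1,a_0']\{1,c_2,c_2^2\}$. Here $M$ is free in degree $1$, and $M/a_0'M$ is free in degrees $\geq2$, so $M$ is free in all positive degrees. Thus, up to free summands,
\[
A'=k[q,b_2^3,z_1,z_2]\otimes\bigl(k\oplus k\{b_2,a_1\}\bigr)\otimes\bigl(k\oplus k\{c_1,b_0'\}\bigr).
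\]
Each of the two-dimensional modules is a first syzygy of $k$. Its Tate cohomology is free of rank one over $k[\xi_1^{\pm1}]\otimes\Lambda(\lambda_1)$, on the restriction of $\sigma_1$ or of $\mu$. So the cohomology of the first factor $\alpha_3$ of $U_1$, with $\xi_1$ inverted, is
\[
k[\xi_1^{\pm1},q,b_2^3,z_1,z_2]\otimes\Lambda(\lambda_1,\mu,\sigma_1).
\]
All the generators are restricted from $U_1$. Hence the Hochschild-Serre spectral sequence collapses after $\xi_1$ is inverted. Its filtration is finite in each bidegree, since $\xi_0$ has $\bar w>0$, and the formula follows.
\end{proof}

Both localizations embed in $\cE_1[(\xi_1\xi_0)^{-1}]$. We call an element of their intersection \emph{global}. Put
\[
m=b_2^3/\xi_1^2,\qquad\zeta=\xi_1z_1+\xi_0z_2,\qquad\ell=\xi_1\mu-\xi_0\lambda_0 .
\]
The element $m$ has degree $s=-4$.

Relations can be read off at a point with nontrivial stabilizer. Over the rational function field $K'=k(q,c_1,c_2,u,r_1,r_0)$, consider the point of $\mathrm{Spec}\,A'$ with
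\[
a_1=a_0'=0,\qquad(b_2,b_1,b_0')=u\,(r_1^2,\,-r_1r_0,\,r_0^2).
\]
The vector field $r_1\partial_1+r_0\partial_0$ vanishes there. Restrict to this point and to the subgroup $\alpha_3$ generated by the vector field, and put $\langle\lambda\rangle=1$. We get a ring homomorphism $\epsilon:\cE_1[(\xi_1\xi_0)^{-1}]\to K'\otimes\Lambda(\lambda)$ with
\begin{gather*}
\epsilon(\xi_i)=r_i^3,\qquad\epsilon(q)=q,\qquad\epsilon(m)=u^3,\qquad\epsilon(z_i)=c_i^3,\\
\epsilon(\lambda_i)=r_i\lambda,\qquad\epsilon(\mu)=(c_1r_1+c_2r_0)\lambda,\qquad\epsilon(\sigma_i)=ur_i^3\lambda .
\end{gather*}
It is injective on $k[\xi_1^{\pm1},\xi_0^{\pm1},q,m,z_1,z_2]$.

\begin{lemma}\label{relations}
In $\cE_1[(\xi_1\xi_0)^{-1}]$ we have, for some $c\in k$,
\[
b_1^3=-m\xi_1\xi_0,\qquad b_0'^{\,3}=m\xi_0^2,\qquad\langle\mu\rangle=\zeta,\qquad\xi_1\sigma_0-\xi_0\sigma_1=c\lambda_1\lambda_0\mu .
\]
In particular, $m$ is global.
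\end{lemma}

\begin{proof}
The left-hand sides have degree $0$ in $q$, and $(n,N)=(3,6)$, $(3,6)$, $(3,0)$, $(1,3)$. By Proposition~\ref{local}, the first three lie in $k[\xi_1^{\pm1},\xi_0]\{m,z_1,z_2\}$, so they are determined by $\epsilon$. The last is $g\sigma_1+g'\lambda_1\lambda_0\mu$ with $g,g'\in k[\xi_1^{\pm1},\xi_0]$. Applying $\epsilon$ gives $g=0$, and $g'$ has degree and weight $0$, so it is a constant.
\end{proof}

From now on, $(\xi,z)$ denotes either $(\xi_1,z_2)$ or $(\xi_0,z_1)$. Put
\[
P_\xi=k[\xi_1,\xi_0,q,m,\zeta,z^3][\xi^{-1}],
\]
and let $Q_\xi$ be the $P_\xi$-algebra generated by $\lambda_1,\lambda_0,\mu,\sigma_1,\sigma_0$. It is the exterior algebra over $P_\xi$ on $\ell,\lambda_1,\lambda_0,\sigma_1$ if $\xi=\xi_1$, and on $\ell,\lambda_1,\mu,\sigma_0$ if $\xi=\xi_0$. By Proposition~\ref{local} and Lemma~\ref{relations},
\begin{equation}\label{chart}
\cE_1[\xi^{-1}]=Q_\xi\{1,z,z^2\},\qquad\xi_1\nu_0-\xi_0\nu_1=q\ell+c\lambda_1\lambda_0\mu=q_\xi\ell ,
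\end{equation}
where $q_{\xi_1}=q+c\lambda_1\lambda_0/\xi_1$ and $q_{\xi_0}=q+c\lambda_1\mu/\xi_0$. The modules $Q_\xi$, and likewise $Q_\xi\{1,z\}$, agree for the two choices once $\xi_1\xi_0$ is inverted.

We control the passage from the localizations back to $\cE_1$ by local cohomology at the ideal $I=(\xi_1,\xi_0)$ of $k[\xi_1,\xi_0]$. A superscript $s$ denotes the part of degree $s$.

\begin{lemma}\label{lc}
\begin{itemize}
\item[(1)] Let $M\subset\cE_1$ be a graded $k[\xi_1,\xi_0]$-submodule. Suppose that one set of global elements of degree $\leq7$ generates both $M[\xi_1^{-1}]$ and $M[\xi_0^{-1}]$. Then $H^2_I(M)^s=0$ for $s\geq4$.
\item[(2)] $H^0_I(\cE_1)^s=0$ for $s\geq5$, and $H^1_I(\cE_1)^s=0$ for $s\geq4$.
\end{itemize}
\end{lemma}

\begin{proof}
The group $H^2_I(M)$ is the cokernel of $M[\xi_1^{-1}]\oplus M[\xi_0^{-1}]\to M[(\xi_1\xi_0)^{-1}]$. If $g$ is a generator and $g\xi_1^i\xi_0^j$ has degree $\geq4$, then $i+j\geq-1$. So $i\geq0$ or $j\geq0$, which proves (1).

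The complex \eqref{small} is free over $k[\xi_1,\xi_0]$ on generators of degree $\leq2$. Hence its local hypercohomology vanishes in positive degrees. In the spectral sequence from $H^i_I(\cE_1)^s$ to this hypercohomology, the only differential is $H^0_I(\cE_1)^s\to H^2_I(\cE_1)^{s-1}$. So this differential is injective for $s\geq1$, and $H^1_I(\cE_1)^s=0$ for $s\geq1$. By Proposition~\ref{local}, part (1) applies to $\cE_1$, and (2) follows.
\end{proof}

\section{The spectral sequences}

In this section, we first determine the spectral sequence $\cE_r$ in the range we need, and then show that \eqref{ss} collapses. The symbol $d_r$ refers to $\cE_r$ until the proof of Theorem~\ref{e8}. Let $\cB_r\subset\cZ_r\subset\cE_1$ be the boundaries and cycles, so that $\cE_{r+1}=\cZ_r/\cB_r$.

\begin{proposition}\label{d1}
After either localization, we have
\[
d_1z_2=-m\xi_1(\xi_1\nu_0-\xi_0\nu_1),\qquad d_1z_1=m\xi_0(\xi_1\nu_0-\xi_0\nu_1).
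\]
\end{proposition}

\begin{proof}
For $x\in A'$, the coaction sends $x^3$ to a polynomial
\[
x^3+(\partial_1x)^3r_1^3+(\partial_0x)^3r_0^3+\cdots
\]
in $r_1^3,r_0^3$. Substituting $-g_i$ for $r_i^3$, we get a $U$-invariant $\hat x$ of $\gr\,A$ which represents $x^3\in\cE_1$. By \eqref{gi}, the lowest part of the coboundary of $\hat x$ is congruent to $-\sum_i(\partial_ix)^3n_i$ modulo $(g_1,g_0,r_1^3,r_0^3)$. Hence
\[
d_1z_2=-b_1^3\nu_1-b_2^3\nu_0,\qquad d_1z_1=-b_0'^{\,3}\nu_1-b_1^3\nu_0 .
\]
Now apply Lemma~\ref{relations}.
\end{proof}

We say that a class of $\cH$, or of $\cH[\xi_1^{-1}]$, \emph{lifts} $x$ if it has a representative whose part of lowest level represents $x$. An element which has a lift is a cycle for all $d_r$. Let $\cP\subset\cH[\xi_1^{-1}]$ be the subalgebra generated by $\xi_1^{-1}$ and the permanent cycles of \eqref{ss}.

\begin{lemma}\label{low}
The differentials of \eqref{ss} vanish except on the pages $E_r$ with $r\equiv1\bmod4$. Every class of $\cH$ with $\bar w<30$ is a permanent cycle.
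\end{lemma}

\begin{proof}
All weights in $\cH$ are even, which gives the first claim. For $r\geq5$, the $r$-th differential lowers $\bar w$ by $6r+(r-1)/2\geq32$, while $\cH$ vanishes for $\bar w<-2$.
\end{proof}

\begin{proposition}\label{lifts}
The elements
\[
\xi_1,\ \xi_0,\ q,\ \lambda_1,\ \lambda_0,\ \nu_1,\ b_2^3,\ \mu,\ \zeta,\ z_2^3,\ z_2\ell/\xi_1
\]
have lifts in $\cP$. Moreover, for both choices of $(\xi,z)$,
\begin{equation}\label{Z1}
\cZ_1[\xi^{-1}]=Q_\xi\oplus\ell Q_\xi\{z,z^2\},\qquad\cB_1[\xi^{-1}]=mq_\xi\ell\,Q_\xi\{1,z\}.
\end{equation}
\end{proposition}

\begin{proof}
The first five elements are lifted by the classes of the same names. By \eqref{coaction}, the cocycle $a_1r_1^2+b_2r_1+qr_0$ lifts $\nu_1$, and the invariant $\Delta$ of \eqref{Delta} lifts $b_2^3$. These seven classes are permanent cycles by Lemma~\ref{low}. Let $\cA$ be the algebra generated by them and $\xi_1^{-1}$. All but $\xi_0=\langle\lambda_0\rangle$ have weight less than $28$. So Proposition~\ref{rho} gives
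\[
\rho(\cA)\subset k(f_1,f_2)\otimes\Lambda(\lambda).
\]

\emph{The elements $\mu$ and $\zeta$.} The permanent cycle $\tilde\mu=\wp^9\wp^3\lambda_1\in\cH^{1,28}$ satisfies $\rho(\tilde\mu)=\pm f_3\lambda$, so $\tilde\mu\notin\cA$. By \eqref{small}, the part of $\cE_1$ of bidegree $(1,28)$ lies in levels $\geq-1$, and in level $-1$ it is spanned by $\mu$. By the table of $\bar w$, every monomial of $\cE_1[\xi_1^{-1}]$ of this bidegree, other than $\mu$, has a lift in $\cA$. If $\tilde\mu$ had a representative of level $\geq0$, we could raise its level indefinitely by subtracting elements of $\cA$. Since the filtration is finite, this would give $\tilde\mu\in\cA$. Therefore $\tilde\mu$ lifts $\pm\mu$.

It follows from Lemma~\ref{relations} that $\langle\tilde\mu\rangle$ lifts $\pm\zeta$ in $\cH[\xi_1^{-1}]$. By Lemma~\ref{bracket}~(1), $\langle\tilde\mu\rangle=\wp^{27}\langle\wp^3\lambda_1\rangle$. The class $\langle\wp^3\lambda_1\rangle$ has $\bar w=18$, so $\langle\tilde\mu\rangle$ is a permanent cycle.

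\emph{The element $z_2^3$.} By Proposition~\ref{family}~(1), there is a geometric point $(\phi,r)$ with $F_\phi\cdot r=x^3+t^5+t^2$, and necessarily $\phi\neq0$. Some root is nonzero at $\phi$. So for some $1\leq j\leq240$, the $j$-th Chern class of the adjoint representation restricts to an element $\chi\in S^W=A^U$ which is nonzero at $\phi$. Thus $\chi$ contains the monomial $c_2^{j/18}$, of level $0$.

The part of $\cE_1$ of degree $0$ is contained in $A'$, where all levels are $\geq0$. Hence $\chi$ lifts a nonzero element $g$ of level $0$, that is, $g\in k[c_1,c_2]$. Since $\partial_1g=0$, we have $g\in k[z_1,z_2]$. Since $d_1g=0$, Proposition~\ref{d1} and \eqref{chart} give $\xi_1\,\partial g/\partial z_2=\xi_0\,\partial g/\partial z_1$. So $g\in k[z_1^3,z_2^3]$. As $g$ contains a power of $c_2$ and has weight at most $240$, we conclude that $j=162$ and $g=\pm z_2^3$.

\emph{The formula \eqref{Z1}.} We now know that $d_1$ vanishes on $Q_{\xi_1}$. It also vanishes on $Q_{\xi_0}$, because $\cE_1[\xi_0^{-1}]$ has no $\xi_1$-torsion. We have $d_1z=\pm m\xi q_\xi\ell$, the element $mq_\xi$ is not a zero divisor, and the annihilator of $\ell$ in $Q_\xi$ is $\ell Q_\xi$. This gives \eqref{Z1}.

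\emph{The element $z_2\ell/\xi_1$.} Let $\cA'$ be generated by $\cA$, $\tilde\mu$ and $\langle\tilde\mu\rangle$. Then $\rho(\cA')\subset k(f_1,f_2,f_3)\otimes\Lambda(\lambda)$. The permanent cycle $\wp^{27}\tilde\mu\in\cH^{1,82}$ is mapped to $\pm f_4\lambda$, so it is not in $\cA'$. In bidegree $(1,82)$ we have $\bar w=76$. There, by \eqref{Z1}, $\cZ_1[\xi_1^{-1}]$ is spanned by $z_2\ell/\xi_1$ and by monomials of $Q_{\xi_1}$ not involving $z_2^3$. The latter have lifts in $\cA'$. Subtracting elements of $\cA'$ from $\wp^{27}\tilde\mu$ as before, we must reach a lift of $\pm z_2\ell/\xi_1$.
\end{proof}

The class $\chi$ has degree $324$. That $H^*(BE_8)$ needs a generator of at least this degree was shown in \cite{KM07}, and this Chern class was studied in \cite{Ka}.

\begin{proposition}\label{d2}
For both choices of $(\xi,z)$, we have $\cZ_2[\xi^{-1}]=Q_\xi\oplus z\ell Q_\xi$. Moreover, $\cE_3[\xi_0^{-1}]$ has no $\xi_1$-torsion.
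\end{proposition}

\begin{proof}
Let $\bar Q=Q_\xi/\ell Q_\xi$, an exterior algebra over $P_\xi$. By the \emph{reduced part} of an element of $\bar Q$ we mean its image in $P_\xi$. Filtering by exterior degree, we see that an even element $x$ with nonzero reduced part is not a zero divisor. If the reduced part is also prime to $\xi_1$, then $\bar Q/(x)$ has no $\xi_1$-torsion.

By \eqref{Z1}, $(\cE_1/\cB_1)[\xi^{-1}]$ is a direct sum of copies of $\bar Q$ and $\bar Q/(mq_\xi)$. So $\cE_2[\xi_0^{-1}]$ has no $\xi_1$-torsion. By Proposition~\ref{lifts}, $d_2$ vanishes on $Q_\xi\oplus z\ell Q_\xi$ for $\xi=\xi_1$, and hence also for $\xi=\xi_0$.

It remains to consider $\varphi=d_2(z^2\ell)$. Apply Lemma~\ref{bracket}~(2) to the cochain representing $z$ in the proof of Proposition~\ref{d1}. Its coboundary $y$ has level $\geq3$, and $\langle y\rangle$ has level $\geq9$. So we obtain $d_2(z^2d_1z)=\langle d_1z\rangle$, that is,
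\begin{equation}\label{kudo}
m\xi q_\xi\,\varphi=\pm\langle d_1z\rangle\quad\text{in }\cE_2[\xi^{-1}].
\end{equation}
The ideal $\ell\,\cE_1[\xi^{-1}]$ of $\cZ_1[\xi^{-1}]$ contains $\cB_1[\xi^{-1}]$. Dividing by it gives a ring homomorphism $\pi:\cE_2[\xi^{-1}]\to\bar Q$. For an even element, $\epsilon$ computes the reduced part of the image under $\pi$. Since
\[
\epsilon(\ell)=\bigl(r_1^3(c_1r_1+c_2r_0)-r_0^4\bigr)\lambda,
\]
the reduced part of $\pi\langle d_1z\rangle$ is $\pm(m\xi q)^3e$, where $e=\xi_1^3\zeta-\xi_0^4$. By \eqref{kudo}, the reduced part of $\pi\varphi$ is $\pm(m\xi q)^2e$.

Hence $\pi d_2$ is injective on $z^2\ell Q_\xi\cong\bar Q$. This gives the formula for $\cZ_2[\xi^{-1}]$ and an exact sequence
\[
0\to\bar Q/(mq_\xi)\,\{\ell,z\ell\}\to\cE_3[\xi^{-1}]\to\bar Q/(\pi\varphi)\to0 .
\]
For $\xi=\xi_0$, both $mq$ and $(m\xi q)^2e$ are prime to $\xi_1$. So the two outer terms have no $\xi_1$-torsion.
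\end{proof}

\begin{lemma}\label{regular}
For $r=1,2$ and $s\geq4$, we have $H^2_I(\cZ_r)^s=0$.
\end{lemma}

\begin{proof}
We check the hypothesis of Lemma~\ref{lc}~(1). Consider the following sets of global elements.
\begin{itemize}
\item $R$ consists of the products of a monomial in $q,m,z_1^3,z_2^3$ with one of $1,\sigma_1,\sigma_0$. The degrees are $\leq1$.
\item $J=\{\ell,\ \lambda_1\ell,\ \lambda_0\mu,\ \lambda_1\lambda_0\mu\}$. The degrees are $\leq4$.
\item $J'=\{1,\ \lambda_1,\ \lambda_0,\ \mu,\ \lambda_1\lambda_0,\ \lambda_1\mu\}$. The degrees are $\leq2$.
\item $Y_1$ consists of the monomials in $z_1,z_2$, of degree $0$.
\item $Y_2=\{1,\ z_1,\ z_2,\ \zeta z_1,\ \zeta z_2,\ \delta\}$, where $\delta=z_1z_2(\xi_1z_1-\xi_0z_2)$. The degrees are $\leq2$.
\end{itemize}
After either localization, $J$ spans the multiples of $\ell$ in the exterior algebra on $\lambda_1,\lambda_0,\mu$, and $J\cup J'$ spans the whole of this algebra. We also have
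\[
\zeta^2z_2=\xi_1\delta+\xi_0^2z_2^3,\qquad\zeta^2z_1=\xi_1^2z_1^3-\xi_0\delta .
\]
So $Y_2$ spans $P_\xi\{1,z\}$ over $k[\xi_1,\xi_0,q,m,z_1^3,z_2^3][\xi^{-1}]$. By \eqref{Z1} and Proposition~\ref{d2}, $\cZ_r[\xi^{-1}]$ is therefore generated by
\[
R\cdot J'\cdot\{1,\zeta,\zeta^2\}\quad\text{and}\quad R\cdot J\cdot Y_r .
\]
All these products have degree $\leq7$.
\end{proof}

\begin{proposition}\label{key}
\begin{itemize}
\item[(1)] $\cH[\xi_1^{-1}]=\cP$.
\item[(2)] For $s\geq5$, multiplication by $\xi_1$ is injective on $\cH^s$.
\end{itemize}
\end{proposition}

\begin{proof}
By Propositions~\ref{lifts} and \ref{d2}, $\cZ_2[\xi_1^{-1}]$ is spanned by elements which have lifts in $\cP$. The filtration is finite in each bidegree, so (1) follows. It also follows that $d_r$ vanishes on $\cE_r[\xi_1^{-1}]$ for $r\geq3$.

For (2), let $s\geq5$ and consider the exact sequences
\[
0\to\cZ_1\to\cE_1\xrightarrow{d_1}\cB_1\to0,\qquad0\to\cZ_2\to\cZ_1\xrightarrow{d_2}\cB_2/\cB_1\to0 .
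\]
By Lemmas~\ref{lc}~(2) and \ref{regular}, the groups
\[
H^0_I(\cE_1)^s,\qquad H^1_I(\cE_1)^{s-1},\qquad H^2_I(\cZ_1)^{s-1},\qquad H^2_I(\cZ_2)^{s-1}
\]
vanish, and so does $H^0_I(\cB_1)^s\subset H^0_I(\cE_1)^s$. The first sequence now gives $H^1_I(\cB_1)^s=0$ and $H^1_I(\cZ_1)^{s-1}=0$. The second then gives $H^1_I(\cB_2/\cB_1)^s=0$. Hence $H^1_I(\cB_2)^s=0$, and so $H^0_I(\cE_1/\cB_2)^s=0$. In particular, $H^0_I(\cE_3)^s=0$.

By Proposition~\ref{d2}, an element of $\cE_3$ killed by a power of $\xi_1$ is also killed by a power of $\xi_0$. So $\cE_3$ has no $\xi_1$-torsion in degrees $s\geq5$. For $r\geq3$, the values of $d_r$ are $\xi_1$-torsion. By induction on $r$, they are zero in these degrees, and $\cE_\infty\subset\cE_3$ there. Thus $\xi_1$ is injective on the associated graded of $\cH^s$, which proves (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{e8}]
It remains to show that \eqref{ss} collapses at the $E_2$-level. By Lemma~\ref{low}, $E_5=E_2=\cH$. Suppose that $r\geq5$ and $E_r=\cH$, and let $d$ be the differential of $E_r$. It is a derivation and $d\xi_1=0$, so it extends to $\cH[\xi_1^{-1}]$. The extension is zero by Proposition~\ref{key}~(1). So the values of $d$ are killed by powers of $\xi_1$. They lie in degrees $s\geq r\geq5$, so they vanish by Proposition~\ref{key}~(2). Hence $E_\infty=\cH$.
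\end{proof}

\section{A group which is not simply connected}

In this section $p$ is any odd prime, and the notation of \S\S2--5 is dropped. We first treat a group with a central circle. Let
\[
B=\{(g,g')\in U(p)\times U(p)\mid\det g=\det g'\},\qquad\widetilde G=U(p)\times B\times U(p).
\]
The scalars of the three factors form a central torus $U(1)^3$ of $\widetilde G$. Let $Z\subset U(1)^3$ be the kernel of the product map to $U(1)$, and put $G=\widetilde G/Z$. We identify $U(1)^3/Z$ with $U(1)$.

\begin{proposition}\label{circle}
For this group $G$, the homomorphism $\eta^*$ is not onto in degree $2(p^2+p+2)$.
\end{proposition}

Let $x,y,y',z$ be four sets of $p$ variables. Write $\pi_n$ for power sums and $e_n$ for elementary symmetric polynomials. The cohomology of the classifying space of the diagonal torus of $\widetilde G$ is
\[
\F_p[x,y,y',z]/(\pi_1(y)-\pi_1(y')).
\]
By the \emph{increment} of an element, we mean its change when we add an indeterminate $s_1$ to each $x_i$, $s_2$ to each $y_i$ and $y_i'$, and $s_3$ to each $z_i$. Then $H^*(BT)$ consists of the elements whose increment vanishes for $s_1+s_2+s_3=0$, and $W$ permutes each of the four sets of variables. Put
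\[
\delta_n=\pi_n(y)-\pi_n(y'),\qquad\alpha=\pi_1(x),\qquad\theta=\delta_{p+1},\qquad\Delta(z)=-\prod_{i\neq j}(z_i-z_j).
\]
The elements $\delta_2,\alpha,\theta,\Delta(z)$ have increment zero.

\begin{lemma}\label{invariant}
There is $f\in H^*(BT)^W$ of degree $2(p^2+p+2)$ whose increment is $\alpha\theta\,(s^{p^2}-\Delta(z)s^p)$, where $s=s_1+s_2+s_3$.
\end{lemma}

\begin{proof}
First we find a symmetric polynomial $h(z)$ with increment $s_3^{p^2}-\Delta(z)s_3^p$. The polynomial $h_0=z_1^{p^2}-\Delta(z)z_1^p$ has this increment. So $w\mapsto wh_0-h_0$ is a cocycle of the symmetric group, with values in the space $M$ of forms of degree $p^2$ in the differences $z_i-z_j$. It suffices to show that it is a coboundary, and we may restrict to the Sylow subgroup $\Z/p$.

As a $\Z/p$-module, the span of the differences is indecomposable of dimension $p-1$. By the periodicity theorem of Almkvist and Fossum \cite{AF}, $M$ is the direct sum of a free module and the line spanned by $\prod_{i\in\Z/p}(z_{i+1}-z_i)^p$. Hence evaluation at $z=(1,2,\dots,p)$ induces an isomorphism $H^1(\Z/p,M)\to H^1(\Z/p,\F_p)$. At this point $\Delta=1$, so the cocycle evaluates to zero. Thus $h$ exists.

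Next, the increments of $\pi_{p^j+1}(x)$ and $\pi_2(x)$ are $\alpha s_1^{p^j}+\alpha^{p^j}s_1$ and $2\alpha s_1$. Those of $\delta_{2p+1}$ and $e_3(y)-e_3(y')$ are $2\theta s_2^p+\delta_2^ps_2$ and $\delta_2s_2$. So, for $j=1,2$, the elements
\begin{gather*}
X_j=\pi_{p^j+1}(x)-\tfrac12\alpha^{p^j-1}\pi_2(x),\\
Y_1=\tfrac12\bigl(\delta_{2p+1}-\delta_2^{p-1}(e_3(y)-e_3(y'))\bigr),\qquad Y_2=\theta h(y)+\Delta(y)Y_1
\end{gather*}
have increments $\alpha s_1^{p^j}$ and $\theta s_2^{p^j}$, respectively. We take
\[
f=\alpha\theta\,h(z)+\theta\,(X_2-\Delta(z)X_1)+\alpha\,(Y_2-\Delta(z)Y_1).\qedhere
\]
\end{proof}

As in \cite{KM07}, the obstruction comes from a non-toral elementary abelian subgroup whose Weyl group contains many transvections. Let $\omega=e^{2\pi i/p}$, let $g=\mathrm{diag}(1,\omega,\dots,\omega^{p-1})$, and let $\tau$ be the cyclic permutation matrix. They generate an extraspecial group $\Pi\subset SU(p)$ of exponent $p$, which we embed diagonally in $B$. The elements
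\[
\zeta=(1,(\omega,1),1),\qquad\gamma=(g,g,g),\qquad\tau_1=(\tau,\tau^{-1},1),\qquad\tau_2=(1,\tau,\tau^{-1})
\]
commute in $G$ and generate an elementary abelian group $E$ of rank $4$. Together with the central circle, they generate $U(1)\times E$. Let $a,a',b_1,b_2\in H^1(BE)$ be the dual basis, and put $u=\beta a$, $u'=\beta a'$, where $\beta$ is the Bockstein homomorphism.

\begin{lemma}\label{nonzero}
If $\Theta\in H^{2p+4}(BG)$ and $\eta^*\Theta=\alpha\theta$, then the restriction of $\Theta$ to $E$ is nonzero.
\end{lemma}

\begin{proof}
We show that the coefficient of $aa'u'^p\,b_1b_2$ is nonzero. First, this coefficient depends only on $\eta^*\Theta$. Write $E=D\times Q$, where $D\subset T$ is generated by $\zeta,\gamma$ and $Q$ is generated by $\tau_1,\tau_2$. Consider the Leray-Serre spectral sequence of $BT\to B(T\rtimes Q)\to BQ$. A class of degree $2p+4$ which vanishes on $BT$ has filtration $\geq2$, since $H^{odd}(BT)=0$. So the component in $H^{2p+2}(BD)\otimes H^2(BQ)$ of its restriction to $E$ comes from $H^2(Q,H^{2p+2}(BT))$. The image of $H^*(BT)$ in $H^*(BD)$ lies in $\F_p[u,u']$, so this component does not involve $aa'$.

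It is now enough to examine one choice of $\Theta$. Let $\alpha_1,\alpha_2\in H^2(BG)$ restrict to $\pi_1(x),\pi_1(y)$. They are pulled back from generators of $H^2(BPU(p))$. Such a generator restricts on $\Pi/\mu_p$ to a class of the central extension $\Pi$. Hence, up to nonzero scalars, $\alpha_1$ and $\alpha_2$ restrict on $E$ to $a'b_1$ and $a'(b_2-b_1)$.

Let $\bar B=B/U(1)$, a quotient of $G$. In degree $4$, the integral cohomology of the classifying space of a compact connected Lie group is the group of integral Weyl group invariants \cite[Theorem~6]{He}. So there is a class $v\in H^4(B\bar B)$ with $\beta v=0$ which restricts on the maximal torus to $e_2(y')-e_2(y)=\delta_2/2$. Since $\wp^1(\delta_2/2)=\theta$, we may take $\Theta=\alpha_1\,\wp^1v$.

The element $\zeta$ is central in $\bar B$. Pull $v$ back along the multiplication $\mu_p\times\bar B\to\bar B$. As $H^1(B\bar B)=0$, the result has the form
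\[
1\otimes v+a\otimes v_3+u\otimes v_2+c\,u^2\otimes1 .
\]
Adding $u$ to each $y_i$ changes $\delta_2/2$ by $u\pi_1(y)$, and $H^2(B\bar B)$ is detected on the maximal torus. So $v_2=\alpha_2$. From $\beta v=0$ we get $v_3=-\beta\alpha_2$. Hence the terms of $\Theta|_E$ which involve $a$ but not $u$ add up to a nonzero multiple of
\[
a\,a'b_1\cdot\wp^1\beta\bigl(a'(b_2-b_1)\bigr)=aa'u'^p\,b_1b_2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{circle}]
Suppose that $f=\eta^*\Phi$. Write the pull-back of $\Phi$ along the multiplication $U(1)\times G\to G$ as $\sum_js^j\otimes\Phi_j$, where $s$ generates $H^2(BU(1))$. By Lemma~\ref{invariant}, $\eta^*\Phi_{p^2}=\alpha\theta$. So $\Phi_{p^2}|_E\neq0$ by Lemma~\ref{nonzero}.

The restriction of $\Phi$ to $U(1)\times E$ is the polynomial $\sum_js^j\,\Phi_j|_E$ in $s$, of degree at most $p^2+p+2<p^3$. The commutator pairing on $(\Pi/\mu_p)^3$ with values in $U(1)\subset G$ is nondegenerate. Hence conjugation by the elements of $\Pi^3$ fixes $H^*(BE)$ and realizes the substitutions $s\mapsto s+\beta b$ for all $b\in\F_p\{a',b_1,b_2\}$. So the polynomial takes the same value at $p^3$ distinct points. As $H^*(BE)$ is free over its polynomial part, the polynomial is constant in $s$. This contradicts $\Phi_{p^2}|_E\neq0$.
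\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}]
Write $G^+=SU(p)^5/C$, with maximal torus $T^+$ and Weyl group $W^+$. Let $T_5$ be the diagonal torus of the fifth factor, and let $V$ be its subgroup of elements of order dividing $p$. The fifth factor meets $C$ trivially, so the centralizer of $V$ in $G^+$ is $M=(SU(p)^4\times T_5)/C$. Its Weyl group $W_M$ is the pointwise stabilizer of $V$ in $W^+$. Write $T_5=U(1)\times T'$ with $\mu_p\subset U(1)$. The map
\[
(g_1,g_2,g_2',g_3,z)\mapsto(zg_1,(g_2,g_2'),g_3)
\]
induces an isomorphism $(SU(p)^4\times U(1))/C\cong G$. So $M\cong G\times T'$, and $\eta^*$ is not onto for $M$, by Proposition~\ref{circle} and the K\"unneth formula.

Lannes' functor $T_V$ is exact. Its component at the inclusion of $V$ takes $H^*(BG^+)$ to $H^*(BM)$ \cite{La}, and $H^*(BT^+)^{W^+}$ to $H^*(BT^+)^{W_M}$ \cite{DW}. Thus, if $\eta^*$ were onto for $G^+$, it would be onto for $M$. This proves Theorem~\ref{counter}.
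\end{proof}

\end{document}
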